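\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\mathbf k}
\newcommand{\cS}{\mathcal S}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\id}{id}
\newcommand{\Repfn}{\Rep_{\mathrm{full}}^{\mathrm{nd}}}

\begin{document}

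\title[The Brothier--Wijesena equivalence]{A short proof of the Brothier--Wijesena equivalence for Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brothier and Wijesena showed that the full nondegenerate modules over the quiver algebra $A$ of a row-finite graph are equivalent to a full subcategory of the modules over its Leavitt path algebra $L$.
We deduce their theorem from one elementary formula, which describes the $L$-submodule generated by an $A$-submodule.
The proof treats all row-finite graphs and all fields at once, and it needs no direct limit, flatness or quotient category.
\end{abstract}

\maketitle

\section*{Introduction}

Leavitt constructed algebras over which free modules of different ranks are isomorphic \cite{Leavitt62}.
These became the first examples of Leavitt path algebras, which are attached to directed graphs \cite{Abrams-Pino05,Ara-Moreno-Pardo07}.
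Adapting a construction of Jones \cite{Jones18}, Brothier and Wijesena classified a large class of modules over a Leavitt path algebra $L$ by modules over the quiver algebra $A$ of the same graph \cite{BW24}.
From this they obtained moduli spaces of simple $L$-modules.

This article gives a simpler proof of their main theorem.
We first state it and explain the argument, then turn to its consequences and to earlier work.

Fix a field $\bk$ and a row-finite graph.
Let $I\subset A$ be the ideal generated by the edges and the sinks.
In the basic example of a bouquet of $n$ loops, $A$ is the free algebra on $n$ letters, $L$ is the Leavitt algebra, and $I$ consists of the polynomials without constant term.
Write $\Pi=-\ot_AL$ for induction and $\Lambda$ for restriction.
A submodule $U$ of an $A$-module $V$ is \emph{complete} when each vector of $V$ is sent into $U$ by some power of $I$.
The class $\cS$ consists of the modules $V$ that have a smallest complete submodule $\Sigma(V)=V_s$.
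One calls $V$ \emph{full} when $V_s=V$, and \emph{nondegenerate} when the canonical map $j_V:V\to\Pi(V)$ is injective.
The following is \cite[Theorem 3.1]{BW24} together with its extension to graphs in \cite[Section 4]{BW24}.

\begin{letterthm}\label{A}(Theorem \ref{theo:main})
For every row-finite graph and every field, $\Pi$ and $\Sigma\circ\Lambda$ are mutually quasi-inverse equivalences between the category of full nondegenerate $A$-modules and the category of $L$-modules $\Pi(V)$ with $V\in\cS$.
\end{letterthm}

The original proof develops the properties of complete submodules in arbitrary $A$-modules.
It also computes $\ker(j_V)$ in a direct limit indexed by trees, and removes this kernel by a further functor.
We work inside $L$-modules instead.
There, every $A$-submodule $U$ satisfies
\[UL=\{w:\ wI^k\subset U\text{ for some }k\geq1\},\]
each inclusion coming from one of the two Cuntz--Krieger relations.
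This formula is the only lemma in the proof.
It locates the smallest complete submodule of $\Pi(V)$, shows that this submodule is full and is preserved by morphisms, and recovers $\Pi(V)$ from it.
No description of $\ker(j_V)$ is needed.

The other principal results of \cite{BW24} follow quickly.

\begin{letterthm}\label{B}(Theorem \ref{theo:irred})
The functor $\Pi$ sends simple modules to simple or zero modules, and nondegenerate simple modules are full.
On full nondegenerate modules, $\Pi$ preserves indecomposability and distinguishes isomorphism classes.
\end{letterthm}

\begin{lettercor}\label{C}(Corollary \ref{cor:moduli})
Suppose that $\bk$ is algebraically closed of characteristic $0$, and let $d\neq0$ be a dimension vector with finite sum.
The classes of simple $L$-modules of $A$-dimension $d$, if there are any, are parameterised by a smooth variety of dimension $1+\sum_e d_{se}d_{re}-\sum_\nu d_\nu^2$.
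\end{lettercor}

The proof of Theorem \ref{A} consists of Observation \ref{obs:ideal}, Lemma \ref{lem:key} and Section \ref{sec:equivalence}, and it relies on no outside result.
Corollary \ref{C} uses King's moduli spaces, as it does in \cite{BW24}.
The ideal $I$ and its two basic properties come from the work of \'Anh and Siddoway on localisation \cite{Anh-Siddoway21}.
The last section gives precise credit and compares our argument with previous ones.

\section{The main objects}

Fix a field $\bk$ and a directed graph $(E^0,E^1,r,s)$ in which each vertex emits finitely many edges.
A vertex is a \emph{sink} if it emits no edge, and is \emph{regular} otherwise.

\subsection{Quiver algebra and Leavitt path algebra}
The quiver algebra $A$ has the paths as a basis, vertices being paths of length zero.
The product $pq$ is the concatenation if $rp=sq$, and is zero otherwise.
Add a reversed edge $e^*$ for each $e\in E^1$.
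The Leavitt path algebra $L$ is the quiver algebra of this larger graph modulo the relations
\begin{align}
e^*f&=\delta_{e,f}\,r(e)&&\text{for }e,f\in E^1,\tag{CK1}\\
\nu&=\textstyle\sum_{se=\nu}ee^*&&\text{for regular }\nu\in E^0.\tag{CK2}
\end{align}
We put $(e_1\cdots e_m)^*=e_m^*\cdots e_1^*$ and $\nu^*=\nu$.

All modules are right modules with $V=\bigoplus_{\nu\in E^0}V\nu$.
They form categories $\Rep(A)$ and $\Rep(L)$.
The obvious morphism $\iota:A\to L$ gives the restriction functor $\Lambda:\Rep(L)\to\Rep(A)$, and we usually omit $\iota$ and $\Lambda$ from the notation.
A product $XY$ of two sets means the linear span of the products $xy$.
Thus, if $U$ is a subset of an $L$-module, then $UL$ is the $L$-submodule generated by $U$.

\subsection{The induction functor}
For $V\in\Rep(A)$ put
\[\Pi(V):=V\ot_AL,\qquad j=j_V:V\to\Pi(V),\quad v\mapsto\sum_{\nu\in E^0}v\nu\ot\nu.\]
The map $j$ is $A$-linear, and $j(V)L=\Pi(V)$ because $j(v)b=v\ot b$.
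If $U$ is an $A$-submodule of an $L$-module $W$, then multiplication
\[\mu:\Pi(U)\to W,\quad u\ot b\mapsto ub\]
is $L$-linear with image $UL$, and $\mu\circ j_U$ is the inclusion of $U$ in $W$.

\begin{remark}
This is the functor of \cite{BW24}, as noted in Section 6.1 of that paper.
Here is the verification.
Their $L$-module is spanned by symbols $[p,x]$, with $p$ a path, that are linear in $x\in Vr(p)$ and subject to $[p,x]=\sum_{se=rp}[pe,xe]$ when $rp$ is regular.
(A decorated tree is the sum of such symbols over its leaves.)
Their canonical map $j'$ is $A$-linear and satisfies $[p,x]=j'(x)p^*$.
So $\phi(v\ot b):=j'(v)b$ is $L$-linear and natural in $V$, and $\phi\circ j=j'$.
By (CK2), $\psi[p,x]:=x\ot p^*$ is a well-defined linear map, and $\phi\circ\psi=\id$.
By (CK1) the products $qp^*$ span $L$, so $\psi$ is onto.
Hence $\phi$ is an isomorphism.
\end{remark}

\subsection{The ideal of edges and sinks}
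Let $I$ be the two-sided ideal of $A$ spanned by the sinks and the paths of positive length.
Its power $I^k$ is spanned by the paths that have length at least $k$ or end in a sink.
The next observation is all that the main proof uses about $A$ and $L$; compare \cite[proof of Theorem 3.1]{Anh-Siddoway21}.

\begin{observation}\label{obs:ideal}
The ideal $I$ has the following properties.
\begin{enumerate}
\item For every $b\in L$ there is $k\geq1$ with $bI^k\subset\iota(A)$.
\item For every $k\geq1$ we have $I^kL=L$.
\end{enumerate}
\end{observation}

\begin{proof}
Proof of (1).
We have $e^*I\subset\iota(A)$, by (CK1) and because $e^*\omega=0$ for a sink $\omega$.
So each generator $g$ of $L$ (a vertex, an edge or a reversed edge) satisfies $gI\subset\iota(A)$, and hence $gI^{k+1}\subset\iota(I^k)$.
Therefore $bI^k\subset\iota(A)$ whenever $b$ is a linear combination of products of at most $k$ generators.

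Proof of (2).
The right ideal $IL$ contains the sinks, and by (CK2) it contains the regular vertices.
Thus $IL=L$, and we iterate.
\end{proof}

\section{Completeness and generation}

We recall the notions introduced in \cite[Sections 2 and 4.3]{BW24}.

\begin{definition}
Let $V$ be an $A$-module.
\begin{enumerate}
\item A submodule $U\subset V$ is \emph{complete} if each $v\in V$ satisfies $vI^k\subset U$ for some $k\geq1$.
\item We write $V\in\cS$ if $V$ has a smallest complete submodule, which is then denoted $V_s$.
\item The module $V$ is \emph{full} if its only complete submodule is $V$, and \emph{nondegenerate} if $j_V$ is injective.
\end{enumerate}
\end{definition}

In \cite{BW24} condition (1) reads $vp\in U$ for the paths $p$ of length $k$ and the shorter paths ending in a sink.
It is the same condition, since these paths generate $I^k$ as a right ideal.
Note that for $V\in\cS$ a submodule is complete exactly when it contains $V_s$.
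A full module $V$ lies in $\cS$, with $V_s=V$.
We apply these notions to $L$-modules by restriction to $A$.

\begin{lemma}\label{lem:key}
If $U$ is an $A$-submodule of an $L$-module $W$, then
\begin{equation}\label{eq:closure}
UL=\{w\in W:\ wI^k\subset U\text{ for some }k\geq1\}.
\end{equation}
Hence, for every $A$-module $V$ and every $A$-linear map $\theta:V\to W$,
\begin{equation}\label{eq:key}
\theta^{-1}(U)\text{ is complete in }V\iff\theta(V)\subset UL.
\end{equation}
In particular, $U$ is complete in $W$ if and only if $UL=W$.
\end{lemma}

\begin{proof}
Let $w=\sum_iu_ib_i$ with $u_i\in U$ and $b_i\in L$.
Choose $k$ with $b_iI^k\subset\iota(A)$ for all $i$.
Then $wI^k\subset U$.
Conversely, if $wI^k\subset U$, then $w\in wL=wI^kL\subset UL$.
This proves \eqref{eq:closure}.
Taking $w=\theta(v)$ for each $v\in V$ gives \eqref{eq:key}, and the last assertion is the case $\theta=\id$.
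\end{proof}

\section{Classification of representations}

\subsection{The equivalence of categories}\label{sec:equivalence}
Let $\Repfn(A)\subset\Rep(A)$ and $\Rep_\cS(L)\subset\Rep(L)$ be the full subcategories whose objects are, respectively, the full nondegenerate modules and the modules $\Pi(V)$ with $V\in\cS$.

\begin{theorem}\label{theo:main}
Sending $W$ to $W_s$ and restricting morphisms defines a functor
\[\Sigma\circ\Lambda:\Rep_\cS(L)\to\Repfn(A).\]
It is an equivalence, with quasi-inverse $\Pi:\Repfn(A)\to\Rep_\cS(L)$.
\end{theorem}

\begin{proof}
\emph{Step 1: if $V\in\cS$, then $\Pi(V)_s$ exists and equals $j(V_s)$.}
Let $U$ be an $A$-submodule of $\Pi(V)$.
Since $j(V)$ generates $\Pi(V)$, Lemma \ref{lem:key} gives
\begin{align*}
U\text{ is complete in }\Pi(V)&\iff j(V)\subset UL\\
&\iff j^{-1}(U)\text{ is complete in }V\\
&\iff j(V_s)\subset U.
\end{align*}

\emph{Step 2: the functor $\Sigma\circ\Lambda$ is well defined.}
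Let $W\in\Rep_\cS(L)$.
By Step 1 and the lemma, $W_s$ exists and is the smallest $A$-submodule generating $W$.
If $U$ is complete in $W_s$, then $W_s\subset UL$ by \eqref{eq:closure}, so $U$ generates $W$ and $U=W_s$.
Thus $W_s$ is full.
It is nondegenerate because $\mu\circ j_{W_s}$ is the inclusion into $W$.
If $\alpha:W\to W'$ is a morphism of $\Rep_\cS(L)$, then $\alpha(W)\subset W'=W'_sL$.
So $\alpha^{-1}(W'_s)$ is complete by \eqref{eq:key}, and $\alpha(W_s)\subset W'_s$.

\emph{Step 3: the two natural isomorphisms.}
For $V\in\Repfn(A)$ and $W\in\Rep_\cS(L)$ consider
\[j:V\to\Pi(V)_s\quad\text{and}\quad\mu:\Pi(W_s)\to W.\]
Their formulas show that both maps are natural.
The first is onto by Step 1 and fullness, and injective by nondegeneracy.
The second is onto because $W_sL=W$.
Finally, let $z\in\ker(\mu)$.
As $j(W_s)$ generates $\Pi(W_s)$, formula \eqref{eq:closure} gives $k$ with $zI^k\subset j(W_s)$.
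The map $\mu$ kills $zI^k$ and is injective on $j(W_s)$, so $zI^k=0$.
Formula \eqref{eq:closure} with $U=0$ now gives $z=0$.
\end{proof}

\begin{remark}
The proofs of Lemma \ref{lem:key} and Theorem \ref{theo:main} apply unchanged to any morphism of unital rings $A\to L$ and any ideal $I\subset A$ satisfying Observation \ref{obs:ideal}.
They also apply to Leavitt path algebras of row-finite graphs with coefficients in any commutative unital ring.
\end{remark}

\subsection{Simple and indecomposable modules}
For us a simple module is nonzero, whereas \cite{BW24} counts the zero module as irreducible.

\begin{theorem}\label{theo:irred}
The following assertions hold.
\begin{enumerate}
\item Let $V$ be a simple $A$-module. If $V$ is degenerate, then $\Pi(V)=0$. Otherwise $V$ is full and $\Pi(V)$ is simple.
\item If $W\in\Rep_\cS(L)$ is a simple $L$-module, then $W_s$ is a simple $A$-module.
\item Let $V,V'$ be full and nondegenerate. Then $\Pi(V)$ is indecomposable if and only if $V$ is, and $\Pi(V)\simeq\Pi(V')$ if and only if $V\simeq V'$.
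\end{enumerate}
\end{theorem}

\begin{proof}
Proof of (1).
If $V$ is degenerate, then $j=0$ by simplicity, and $\Pi(V)=j(V)L=0$.
Suppose that $j$ is injective.
Then $0=j^{-1}(0)$ is not complete by \eqref{eq:key}, so $V$ is full.
Take $0\neq w\in\Pi(V)$.
By \eqref{eq:closure}, the $A$-submodule $wI^k$ is nonzero for every $k$ and lies in $j(V)$ for some $k$.
For this $k$ it equals $j(V)$, and so $wL=\Pi(V)$.

Proof of (2).
We have $W_s\neq0$, since it generates $W$.
Every nonzero $A$-submodule of $W$ generates $W$, and hence contains $W_s$.

Proof of (3).
The functor $\Pi$ is additive, and it is fully faithful on these modules by Theorem \ref{theo:main}.
This gives the second claim and a ring isomorphism $\End_A(V)\simeq\End_L(\Pi(V))$.
A nonzero module is indecomposable exactly when $0$ and $1$ are its only idempotent endomorphisms.
\end{proof}

To count simple modules we must know which of them are degenerate.
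Only here do we use the standard fact that $\iota:A\to L$ is injective \cite[Lemma 1.6]{Goodearl09}.

\begin{proposition}\label{prop:degenerate}
A simple $A$-module $V$ is degenerate if and only if $VI=0$.
This means that $V$ is one-dimensional, supported at a regular vertex, and killed by all edges.
\end{proposition}

\begin{proof}
If $VI=0$, then $\Pi(V)=j(V)IL=0$.
Conversely, let $0\neq v\in\ker(j)$, and let $u$ be a finite sum of distinct vertices with $vu=v$.
Since $v\ot u$ vanishes in $V\ot_AL$, there is an identity
\[v\ot u=\sum_i(v_ia_i\ot b_i-v_i\ot a_ib_i)\quad\text{in }V\ot_\bk L\]
with $v_i\in V$, $a_i\in A$ and $b_i\in L$.
Choose $k$ with $b_iI^k\subset A$ for all $i$.
Multiplying on the right by $c\in I^k$ gives an identity in $V\ot_\bk A$, and the action map $V\ot_\bk A\to V$ turns it into $vc=0$.
Hence $VI^k=vAI^k=0$.
So $VI\neq V$, and $VI=0$ by simplicity.
The last sentence holds because $A/I$ is the direct sum of the algebras $\bk\nu$ over the regular vertices $\nu$.
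\end{proof}

\subsection{Dimension and moduli spaces}
The dimension vector of an $A$-module $V$ is $(\dim V\nu)_{\nu\in E^0}$.
Let $W$ be isomorphic to an object of $\Rep_\cS(L)$.
Its \emph{$A$-dimension} is the infimum of the dimension vectors of the modules $V$ with $\Pi(V)\simeq W$ \cite[Section 4.4]{BW24}.
This is the dimension vector of $W_s$.
Indeed, $\Pi(W_s)\simeq W$, while the image in $W$ of any such $V$ generates $W$ and so contains $W_s$.
Let $\Irr(L)_d$ be the set of classes of simple $L$-modules of $A$-dimension $d$.

\begin{corollary}\label{cor:moduli}
Suppose that $\bk$ is algebraically closed of characteristic $0$ and that $0<\sum_\nu d_\nu<\infty$.
Then $\Irr(L)_d$ is empty or is in bijection with a smooth variety of dimension
\[N(d):=1+\sum_{e\in E^1}d_{se}d_{re}-\sum_{\nu\in E^0}d_\nu^2.\]
For a bouquet of $n\geq2$ loops it is nonempty, and $N(d)=(n-1)d^2+1$.
\end{corollary}

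\begin{proof}
By Theorems \ref{theo:main} and \ref{theo:irred}, $\Irr(L)_d$ is in bijection with the classes of nondegenerate simple $A$-modules of dimension vector $d$.
Modules of dimension vector $d$ are representations of the subgraph induced on the support of $d$, which is finite.
For a finite quiver, the classes of simple representations of dimension vector $d$ form a smooth variety that is empty or irreducible of dimension $N(d)$; see \cite{King94} with trivial stability, or \cite{Reineke08}.
By Proposition \ref{prop:degenerate} at most one point is degenerate, and removing it leaves an open subvariety.
For a bouquet, let one loop act by a diagonal matrix with distinct entries, another by a cyclic permutation of the basis, and the rest by zero.
This module is simple and nondegenerate.
\end{proof}

\section{Comparison with previous work}

\subsection{Work of Brothier and Wijesena}
The statements above are due to Brothier and Wijesena, as is the insight that $\Pi(V)$ determines $j(V_s)$.
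They also record, without proof, that a submodule $U\subset V$ is complete exactly when $j(U)$ generates $\Pi(V)$, and that $\Pi(U)\to\Pi(V)$ is then an isomorphism \cite[Observation 2.2]{BW24}.

Their proof of the equivalence uses this observation and three further groups of results:
\begin{itemize}
\item the behaviour of completeness under preimages, images, chains and intersections, and the resulting properties of $\cS$ and $\Sigma$ (Propositions 2.4, 2.5 and 2.7);
\item the description of $\ker(j_V)$ in the direct limit, with a criterion for nondegeneracy (Proposition 2.9);
\item the functor $\nabla:V\mapsto V/\ker(j_V)$ and the isomorphism $\Pi\circ\nabla\simeq\Pi$ (Proposition 2.11).
\end{itemize}
These are proved for a bouquet, and the changes needed for other graphs are then indicated.
In our proof, \eqref{eq:key} replaces the first group, and the other two groups are not needed.
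The reason is that we never compare $\Pi(V)$ with $\Pi(V_s)$ or with $\Pi(\nabla(V_s))$ through maps of $A$-modules.
We pass at once to the submodule $W_s$ of $W=\Pi(V)$.
It is nondegenerate merely because it lies in an $L$-module, and multiplication identifies $\Pi(W_s)$ with $W$.

With Sims, they have since proved a $C^*$-algebraic analogue for finite-dimensional modules of higher-rank graphs \cite{BSW26}.
That result rests on a compactness argument, and we do not reprove it.

\subsection{Localisation}
\'Anh and Siddoway showed that, for a finite graph, $L$ is the perfect localisation of $A$ at the powers of $I$ \cite{Anh-Siddoway21}; flatness had been proved by Ara and Brustenga \cite{Ara-Brustenga10}.
Observation \ref{obs:ideal} is a form of one condition in the classical criterion for a flat ring epimorphism \cite[Theorem XI.2.1]{Stenstrom75}.
The computation in Lemma \ref{lem:key} is the one used in that theory to show that right ideals of $L$ are extended from $A$, see \cite[Corollary 2.2]{Anh-Siddoway21}.
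\'Anh has applied localisation to the endomorphisms and isomorphisms of simple induced modules \cite[Section 3]{Anh26}.

Ko\c{c} and \"Ozayd{\i}n proved that $\Rep(L)$ is a Serre quotient of $\Rep(A)$ \cite{Koc-Ozaydin20}, following results on finitely presented modules in \cite{Ara04,Ara-Brustenga10}.
This offers another route to full faithfulness in Theorem \ref{A}.
Indeed, a quotient functor is fully faithful on the objects having no nonzero subobject or quotient in its kernel, see \cite{Gabriel62} and \cite[Section 3]{Wiggins23}.
That route requires the exactness of $\Pi$, a description of the modules it kills, and the identification of the quotient category.
What we add is that Theorem \ref{A} follows from \eqref{eq:closure} alone, without any of these three results.

\subsection{Minimal lattices}
In finite dimension, the idea of a smallest generating submodule goes back at least to Farber's minimal lattices in link modules \cite{Farber91}, see also \cite[Section 5]{RRV00}.
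Ara and Brustenga use finite-dimensional generating submodules for Leavitt path algebras of finite graphs \cite[Section 7]{Ara-Brustenga10}.
The module $W_s$ plays the role of the minimal lattice, with no finiteness assumption on its dimension or on the number of vertices.

\end{document}
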